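\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Fourier transform of the polytope algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

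\begin{document}

\begin{abstract}
The Alesker--Fourier transform acts on smooth and on generalized translation invariant valuations, but not on the
continuous ones. We prove that it nevertheless maps McMullen's polytope algebra to continuous valuations. More
precisely, we construct a class of continuous valuations which contains the smooth valuations and the polytope algebra,
and which is closed under exterior product, pull-back, push-forward, product, convolution and Fourier transform. For
mixed volumes of arbitrary convex bodies we determine exactly the degrees in which the Fourier transform is continuous.
This yields a Hadwiger-type theorem: in dimension $n\geq3$, the continuous, translation invariant and $\GL(V)$-invariant
bivaluations of a body in $V$ and a body in $V^*$ form a space of dimension six. We also answer a question of Bernig and
Faifman on the partial product and the partial convolution.
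\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Euclidean vector space of dimension $n$, with unit ball $B$ and space of convex bodies $\K(V)$. The scalar
product only serves to identify $V$ with $V^*$ and to fix a Lebesgue measure. We write $\Val(V)$ for the Banach space of
continuous, translation invariant, complex valued valuations on $\K(V)$. It lies between the spaces of smooth and of
generalized valuations,
\[
\Val^\infty(V)\subset\Val(V)\subset\Val^{-\infty}(V).
\]
The basic examples are, for $A\in\K(V)$,
\[
\mu_A:=\vol(\bullet+A)=\sum_{k=0}^n\mu_{A,k},\qquad \mu_{A,k}:=\binom nk V(\bullet[n-k],A[k]).
\]

Algebraic integral geometry rests on six operations \cite{alesker_product,alesker_fourier,bernig_fu}. The exterior
product satisfies $\mu_A\boxtimes\mu_{A'}=\mu_{A\times A'}$. A linear map $f$ has a pull-back $f^*\phi=\phi\circ f$ and
a push-forward with $f_*\mu_A=\mu_{fA}$. If $\Delta:V\to V\times V$ is the diagonal and $a=\Delta^T$ the addition, then
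product and convolution are
\begin{equation}\label{eq_products}
\phi\cdot\psi=\Delta^*(\phi\boxtimes\psi),\qquad \phi*\psi=a_*(\phi\boxtimes\psi).
\end{equation}
The sixth operation is the Alesker--Fourier transform $\F$, which exchanges these two.

None of the three spaces above carries all of these operations. Smoothness is destroyed by exterior products and by
pull-backs along projections. Parapatits and Wannerer \cite{parapatits_wannerer} showed that $\F$ has no continuous
extension to $\Val(V)$. On $\Val^{-\infty}(V)$ the Fourier transform is available, but product and convolution have been
defined only under conditions on wave fronts \cite{alesker_bernig,bernig_faifman}.

There is a parallel discrete theory. Bernig and Faifman \cite{bernig_faifman} proved that $M:[P]\mapsto\mu_{-P}$ embeds
McMullen's polytope algebra $\Pi(V)$ \cite{mcmullen} into $\Val^{-\infty}(V)$, and that it takes products of elements in
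general position to convolutions. Wannerer \cite{wannerer} constructed a counterpart of the Alesker product on
$\Pi(V)$, and Bernig and Lebovici \cite{bernig_lebovici} compared the operations on generalized valuations with those on
constructible functions. The Fourier transform is absent from this picture: a priori, $\F\mu_P$ is a generalized
valuation, which can be evaluated on smooth bodies only.

Our first main theorem says that $\F\mu_P$ is a continuous valuation, and that the smooth and the discrete theory are
parts of one calculus in which all operations are everywhere defined.

\begin{MainTheorem}\label{thm_calculus}
To each $V$ one can assign a graded subspace $\Val^\infty(V)\subset\cA(V)\subset\Val(V)$ with the following properties.
\begin{enumerate}
\item $\cA(V)$ contains $\mu_P$ for every polytope $P$.
\item $\F$ maps $\cA(V)$ bijectively onto itself.
\item Pull-back and push-forward along arbitrary linear maps preserve $\cA$. The exterior product extends to a bilinear
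map $\cA(V)\times\cA(W)\to\cA(V\times W)$. On $\cA$ one has
\[
\F f^*=(f^T)_*\F,\qquad \F f_*=(f^T)^*\F,\qquad \F(\phi\boxtimes\psi)=\F\phi\boxtimes\F\psi.
\]
\item The formulas \eqref{eq_products} define two commutative and associative multiplications on $\cA(V)$, and
$\F(\phi\cdot\psi)=\F\phi*\F\psi$. Moreover, $M(xy)=M(x)*M(y)$ for all $x,y\in\Pi(V)$.
\item For $\phi\in\cA(V)$ there are $C,r$ such that $|\phi(K)-\phi(L)|\leq C\delta|\log\delta|^r$ whenever
$K,L\subset B$ have Hausdorff distance $\delta<\frac12$.
\end{enumerate}
\end{MainTheorem}

Can the polytope be replaced by an arbitrary convex body? The second main theorem gives the complete answer, degree by
degree. We write $\phi^\pm$ for the even and the odd part of $\phi$.

\begin{MainTheorem}\label{thm_degrees}
Let $n\geq2$ and $0\leq k\leq n$.
\begin{enumerate}
\item If $k\in\{0,n-2,n-1,n\}$, then $\F\mu_{K,k}\in\Val(V)$ for all $K\in\K(V)$, and $\F\mu_{K,k}(L)$ is jointly
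continuous in $(K,L)$.
\item If $1\leq k\leq n-3$, then for each sign there is $K\in\K(V)$ with $\F\mu_{K,k}^\pm\notin\Val(V)$.
\end{enumerate}
In particular, the Fourier transforms of all mixed volumes are continuous if and only if $n\leq3$.
\end{MainTheorem}

The substantial case of (1) is $k=n-2$. It produces two affine invariants of a pair of arbitrary convex bodies, and the
next theorem shows that no others have been overlooked. A \emph{bivaluation} is a function
$\beta:\K(V)\times\K(V^*)\to\C$ which is a valuation in each argument. It is \emph{$\GL(V)$-invariant} if
$\beta(gK,g^{-T}L)=\beta(K,L)$ for all $g\in\GL(V)$.

\begin{MainTheorem}\label{thm_six}
For $n\geq3$, the space of jointly continuous, $\GL(V)$-invariant bivaluations which are translation invariant in each
argument has dimension six. A basis is
\[
1,\qquad \F\mu_{K,n-2}^\pm(L),\qquad \F\mu_{K,n-1}^\pm(L),\qquad \vol(K)\vol(L).
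\]
\end{MainTheorem}

The even part of these results has a meaning in the geometry of normed spaces. Let $K$ be the dual unit ball of a norm
on $V$. The Holmes--Thompson $k$-volume of a body $L$ in a $k$-dimensional subspace $E$ is, up to a universal constant,
$\vol_k(K|E)\vol_k(L)$. It is known to extend to a continuous valuation on $\K(V)$, the $k$-th Holmes--Thompson
intrinsic volume, if the norm is hypermetric \cite{schneider_wieacker} or smooth \cite{alvarez_fernandes,bernig_crofton}.
These constructions use Crofton measures. A symmetric polytope $K$ has such a measure only if its $(k+1)$-faces are
symmetric \cite{parapatits_wannerer}, which excludes, for instance, $\ell_\infty^n$ when $1\leq k\leq n-2$.

\begin{MainCorollary}\label{cor_ht}
Let $1\leq k\leq n-1$. The Holmes--Thompson $k$-volume extends to an element of $\Val(V)$ for every polyhedral norm. It
does so for every norm on $V$ if and only if $k\geq n-2$.
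\end{MainCorollary}

Finally, we answer the question raised in the third remark of the introduction of \cite{bernig_faifman}.

\begin{MainTheorem}\label{thm_partial}
Two valuations $\phi,\psi\in\Val^{-\infty}(V)$ satisfy the wave front conditions for the product of
\cite{alesker_bernig} if and only if $\F\phi,\F\psi$ are transversal in the sense of \cite{bernig_faifman}. In this case
$\F(\phi\cdot\psi)=\F\phi*\F\psi$. On $\cA(V)$, both partial operations agree with those of
Theorem~\ref{thm_calculus} wherever they are defined.
\end{MainTheorem}

{\bf Remarks:}
\begin{enumerate}
\item We rely on the theorem of Faifman and Wannerer \cite{faifman_wannerer} that $\F$ is induced by the Fourier
transform of homogeneous currents. A link with the classical Fourier transform was first observed by Dorrek and
Schuster \cite{dorrek_schuster}. Our notation for the currents is close to Berndtsson's \cite{berndtsson}.
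\item That averages of the valuations $\mu_A$ can be multiplied and convolved is elementary, and the formulas for this
go back to \cite{alesker_product,bernig_fu}. The point of Theorem~\ref{thm_calculus} is that $\F\mu_P$ misses being such
an average only by logarithms.
\item The bivaluation $\F\mu^+_{K,n-1}(L)$ is essentially the Holmes--Thompson area, which Ludwig \cite{ludwig}
characterized by a valuation property in both arguments. The distributions arising from Theorem~\ref{thm_degrees} for
$k=1$ and symmetric $K$ are the generating distributions of Weil \cite{weil}.
\end{enumerate}

\subsection*{Plan of the paper}
Section~\ref{sec_prel} collects the known results that we use. In Section~\ref{sec_calculus} we construct $\cA(V)$, and
in Section~\ref{sec_polytopes} we show that it contains the polytope algebra. The two parts of
Theorem~\ref{thm_degrees} are proved in Sections~\ref{sec_low} and \ref{sec_counter}. Section~\ref{sec_bival} contains
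the proofs of Theorem~\ref{thm_six} and Corollary~\ref{cor_ht}, and Section~\ref{sec_partial} that of
Theorem~\ref{thm_partial}.

\section{Preliminaries}\label{sec_prel}

We refer to \cite{schneider_book} for convex geometry. A body is called \emph{smooth} if its boundary is $C^\infty$
with positive curvature. The support function of $K$ is $h_K$, and $S=S^{n-1}$ is the unit sphere. The letters $c,C$
denote constants, with $c\neq0$, which may change from line to line.

\subsection{Valuations}
The norm of $\Val(V)$ is $\|\phi\|=\sup_{K\subset B}|\phi(K)|$, and $\Val_k^\pm$ is the subspace of degree $k$ and given
parity. For $f\in C(S)$ we set $\ell_f(L):=\int_Sf\,dS_{n-1}(L)$, so that $\ell_{h_K}=\mu_{K,1}$. We need the following
facts.

\begin{itemize}
\item[(V1)] Each $\Val_k^\pm$ is an irreducible admissible representation of $\GL(V)$, and the $\mu_A$ span a dense
subspace of $\Val(V)$ \cite{alesker_irred}. The space $\Val^\infty(V)$ is the linear span of the $\mu_A$ with $A$ smooth
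\cite{knoerr}.
\item[(V2)] For every linear map $f$, the operators $f^*$ and $f_*$ are bounded on $\Val$. If $f$ is injective, then
$f^*$ and $(f^T)_*$ preserve smoothness. The exterior product is a continuous map
$\Val^\infty(V)\times\Val(W)\to\Val(V\times W)$ \cite{alesker_fourier}.
\item[(V3)] The Poincar\'e pairing $\Val(V)\times\Val^\infty(V)\to\C$ is continuous, and defines the inclusion
$\Val\subset\Val^{-\infty}$ \cite{alesker_fourier}. It satisfies $\ip{\phi}{\mu_A}=\phi(-A)$ for smooth $A$.
\end{itemize}

Fix smooth probability densities $\rho_j$, $j\geq1$, on $\SO(n)$ which are invariant under inversion, supported within
distance $2^{-j}$ of the identity, and whose derivatives of order $m$ have $L^1$-norm $O(2^{jm})$. Let $R_j$ denote
averaging over rotations with density $\rho_j$, both for functions on $S$ and for valuations. For
$\phi\in\Val^{-\infty}(V)$, the valuation $R_j\phi$ is smooth, because the currents representing it are smooth
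\cite[Lemma 8.1]{alesker_bernig}. If $\phi\in\Val(V)$, then $R_j\phi\to\phi$ in norm.

\subsection{The Fourier transform}
The following properties are proved in \cite{alesker_fourier,faifman_wannerer}.

\begin{itemize}
\item[(F1)] $\F$ is an automorphism of $\Val^\infty(V)$ which extends to a weakly continuous automorphism of
$\Val^{-\infty}(V)$. It maps degree $k$ to degree $n-k$ and preserves parity. One has $\F^2=(-1)^*$ and $\F\chi=\vol$.
\item[(F2)] $\F f^*\phi=(f^T)_*\F\phi$ if $f$ is injective and $\phi$ is smooth.
\item[(F3)] $\F(\phi\boxtimes\psi)=\F\phi\boxtimes\F\psi$ if $\phi,\psi$ are smooth.
\item[(F4)] If $\phi$ is smooth, even and homogeneous, then the Klain functions satisfy
$\Kl_{\F\phi}(E)=\Kl_\phi(E^\perp)$.
\end{itemize}
In particular $\F$ commutes with orthogonal maps and with $R_j$. If $\phi_i\to\phi$ and $\F\phi_i\to\psi$ in $\Val(V)$,
then $\F\phi=\psi$; we use this without comment.

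For the projection $p:V\times W\to V$ one has $p^*\phi=\phi\boxtimes\chi$ and $(p^T)_*\phi=\phi\boxtimes\vol$. Every
linear map is an orthogonal projection followed by an injection. Hence (F1)--(F3) imply
\begin{equation}\label{eq_functorial}
\F f^*\phi=(f^T)_*\F\phi,\qquad \F f_*\phi=(f^T)^*\F\phi
\end{equation}
for smooth $\phi$ and all linear maps $f$.

\subsection{Symbols}
Let $n\geq2$ and $\mathsf D^k:=\Lambda^kV\otimes\Lambda^kV$. The sum $\bigoplus\mathsf D^k$ is a commutative algebra
under the wedge product in both factors. Matrices are elements of $\mathsf D^1$, and we identify $\mathsf D^n$ with the
scalars, so that $H^n=n!\det H$. Thus a product of $n$ symmetric matrices is $n!$ times their mixed discriminant; it is
non-negative if the matrices are positive semi-definite. The Hodge star in both factors is denoted by
$\star:\mathsf D^k\to\mathsf D^{n-k}$.

For smooth $K$ put $H_K:=D^2h_K$. For $1\leq k\leq n-1$ there is an injective linear map $\sigma$ from
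$\Val^\infty_{n-k}(V)$ to the smooth functions $V\setminus\{0\}\to\mathsf D^k\otimes\C$ which are homogeneous of degree
$-k$, such that
\[
\sigma(\mu_{K,k})=H_K^k/k!\,.
\]
Indeed, the $n$-form on the cosphere bundle which represents $\mu_K$ is the pull-back of the volume form under
$(x,\xi)\mapsto x+\nabla h_K(\xi)$, and its coefficients are the minors of $H_K$. So, up to constant identifications,
$\sigma(\phi)$ is the $0$-homogeneous current of \cite{faifman_wannerer}. Since $k<n$, it is locally integrable on $V$.
By Definition 1.1 and Theorem 1.5 of \cite{faifman_wannerer},
\begin{equation}\label{eq_fw}
\sigma(\F\phi)=c\star\widehat{\sigma(\phi)},\qquad \hat u(x):=\int_Vu(\xi)e^{-i\ip{\xi}{x}}d\xi,
\end{equation}
where $c$ depends only on $n$ and $k$. The opposite sign in the exponent would replace $\F$ by $\F^{-1}=(-1)^*\F$, which
affects none of our statements.

We regard $f\in C^\infty(S)$ as a $1$-homogeneous function on $V$. Then $\sigma(\ell_f)=D^2f$, with Fourier transform
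$-\hat f(x)\,x\otimes x$ outside the origin. On the other hand, if $s_K$ is the density of $S_{n-1}(K)$, then
\begin{equation}\label{eq_curvature}
\sigma(\mu_{K,n-1})=s_K\star(x\otimes x)\ \text{ on }S,\qquad \mu_{K,n-1}(L)=\int_Sh_Ls_K.
\end{equation}
By linearity, $\hat f|_S$ is orthogonal to the linear functions, and
\begin{equation}\label{eq_degree_one}
\F\ell_f(L)=c\int_Sh_L\,\hat f.
\end{equation}

\section{A class of valuations closed under all operations}\label{sec_calculus}

\begin{Definition}
A valuation is \emph{nuclear} if it has the form $\phi=\int\mu_A\,dm(A)$, where $m$ is a complex Borel measure on the
compact space $\{A\in\K(V):A\subset B\}$. Let $|\phi|$ be the infimum of the total variations of such measures, and
$\cN(V)$ the space of nuclear valuations.
\end{Definition}

Since $\mu_{tA}=\sum t^k\mu_{A,k}$, each $\mu_{A,k}$ and each $\mu_{RA}$ is a linear combination of the $\mu_{tA}$ with
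$n+1$ fixed values $t\in(0,1]$, and the coefficients do not depend on $A$. Hence $|\mu_A|$ and $|\mu_{A,k}|$ are bounded
when $A$ stays in a bounded set. By (V1), $\Val^\infty(V)\subset\cN(V)$.

\begin{Lemma}\label{lemma_nuclear}
\begin{enumerate}
\item The exterior product extends to $\cN(V)\times\Val(W)$ and to $\Val(V)\times\cN(W)$. The two extensions agree on
$\cN(V)\times\cN(W)$, and
\[
\|\phi\boxtimes\psi\|\leq C|\phi|\,\|\psi\|,\qquad \|\phi\boxtimes\psi\|\leq C\|\phi\|\,|\psi|,\qquad
|\phi\boxtimes\psi|\leq C|\phi|\,|\psi|.
\]
\item For every linear map $f$, the operators $f^*$ and $f_*$ are bounded on $\cN$.
\item Let $n\geq2$, let $s\in C^\infty(S)$ be orthogonal to the linear functions, and put $\phi(L)=\int_Sh_Ls$. Then
$|\phi|\leq C\|s\|_{L^1}$.
\end{enumerate}
\end{Lemma}

\proof
(1) For $A\subset B$ and $\psi\in\Val(W)$ put
\[
(\mu_A\boxtimes\psi)(K):=\int_V\psi\big(\{y:(x,y)\in K+A\times\{0\}\}\big)\,dx,\qquad\psi(\emptyset):=0.
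\]
This is bounded by $C\|\psi\|$ for $K$ in the unit ball, and it equals $\mu_{A\times A'}(K)$ if $\psi=\mu_{A'}$. By
density of the span of the $\mu_{A'}$, it is an element of $\Val(V\times W)$ which depends continuously on $A$. Define
the bounded operator $\phi\mapsto\phi\boxtimes\mu_{A'}$ on $\Val(V)$ symmetrically.

For $\phi=\int\mu_A\,dm$ set $\phi\boxtimes\psi:=\int\mu_A\boxtimes\psi\,dm$. If $\psi=\mu_{A'}$, this equals
$\phi\boxtimes\mu_{A'}$ as just defined, and so it does not depend on the choice of $m$. By density the same holds for
all $\psi$. The second extension is analogous. On $\cN\times\cN$ both are given by $\iint\mu_{A\times A'}\,dm\,dm'$, and
the estimates follow. For smooth $\phi$ we recover the product in (V2), again by density.

(2) The claim for $f_*$ follows from $f_*\mu_A=\mu_{fA}$. For a projection $p$ we have $p^*\phi=\phi\boxtimes\chi$. If
$f$ is injective, Fubini's theorem gives
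\[
f^*\mu_A=c\int\mu_{f^{-1}(A-y)}\,dy,
\]
where $y$ runs over the projection of $A$ to $(\operatorname{im}f)^\perp$. The bodies $f^{-1}(A-y)$ are uniformly
bounded for $A\subset B$, and they depend measurably on $(A,y)$.

(3) We may assume that $s$ is real with $\|s\|_{L^1}=1$. Its positive and negative parts have the same first moment
$b$, with $|b|\leq1$. Add to both the spherical Lebesgue measure and a point mass with first moment $-b$. By Minkowski's
existence theorem, the two resulting measures are the surface area measures of bodies $A_\pm$, and
$\phi=\mu_{A_+,n-1}-\mu_{A_-,n-1}$.

The surface areas of $A_\pm$ are bounded, hence so are their volumes. Their projections to hyperplanes have at least the
volume of the projections of $B$. A chord of length $d$ in direction $u$ gives
$d\cdot\vol_{n-1}(A_\pm|u^\perp)\leq n\vol(A_\pm)$. So the diameters are bounded, and the claim follows.
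\endproof

\begin{Definition}
Let $\cB(V)$ be the space of all $\phi\in\Val(V)$ for which there are constants $C,r$ and valuations $\phi_j\in\cN(V)$
with
\begin{equation}\label{eq_approx}
\|\phi-\phi_j\|\leq C2^{-j},\qquad|\phi_j|\leq Cj^r,\qquad j\geq1.
\end{equation}
We define
\[
\cA(V):=\{\phi\in\cB(V):\F\phi\in\cB(V)\}.
\]
\end{Definition}

In the first condition of \eqref{eq_approx}, a bound $Cj^r2^{-j}$ would suffice, as one sees by passing to the
subsequence $\phi_{2j}$.

\begin{Lemma}\label{lemma_B}
Pull-back and push-forward preserve $\cB$. If $\phi\in\cB(V)$, $\psi\in\cB(W)$, then
$\phi\boxtimes\psi:=\lim\phi_j\boxtimes\psi_j$ exists in $\Val(V\times W)$, is independent of the approximating
sequences, and belongs to $\cB(V\times W)$. Moreover, $R_i\phi\boxtimes R_i\psi\to\phi\boxtimes\psi$ in norm.
\end{Lemma}

\proof
The first claim follows from (V2) and Lemma~\ref{lemma_nuclear}(2). By Lemma~\ref{lemma_nuclear}(1),
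\[
\|\phi_{j+1}\boxtimes\psi_{j+1}-\phi_j\boxtimes\psi_j\|
\leq C\|\phi_{j+1}-\phi_j\|\,|\psi_{j+1}|+C|\phi_j|\,\|\psi_{j+1}-\psi_j\|\leq Cj^r2^{-j}.
\]
Hence the limit exists, and
\begin{equation}\label{eq_tail}
\|\phi\boxtimes\psi-\phi_j\boxtimes\psi_j\|\leq Cj^r2^{-j},\qquad|\phi_j\boxtimes\psi_j|\leq Cj^{2r},
\end{equation}
with $C$ depending only on the dimensions and on the constants in \eqref{eq_approx}. The same estimate compares two
choices of sequences.

The operator $R_i$ increases neither of the two norms. So \eqref{eq_tail} holds for $R_i\phi,R_i\psi$ and the sequences
$R_i\phi_j,R_i\psi_j$, uniformly in $i$. For fixed $j$, Lemma~\ref{lemma_nuclear}(1) shows that
$R_i\phi_j\boxtimes R_i\psi_j\to\phi_j\boxtimes\psi_j$. The last claim follows.
\endproof

\begin{Proposition}\label{prop_calculus}
The spaces $\cA(V)$ are graded, contain $\Val^\infty(V)$, and satisfy (2), (3) and (5) of Theorem~\ref{thm_calculus}.
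Product and convolution are commutative and associative on $\cA(V)$, and $\F(\phi\cdot\psi)=\F\phi*\F\psi$.
\end{Proposition}

\proof
Smooth valuations and their Fourier transforms are nuclear. Since $\F^2=(-1)^*$ preserves $\cB$, we obtain (2).

Let $\phi,\psi\in\cA$. Apply \eqref{eq_functorial} and (F3) to the smooth valuations $R_i\phi,R_i\psi$ and let
$i\to\infty$. By (V2) and Lemma~\ref{lemma_B}, the three identities in (3) hold for $\phi,\psi$. Their right hand sides
lie in $\cB$. Hence $f^*\phi$, $f_*\phi$ and $\phi\boxtimes\psi$ lie in $\cA$. Pull-backs under dilations show that
$\cA$ is graded.

As $a=\Delta^T$, it follows that $\F(\phi\cdot\psi)=\F\phi*\F\psi$. On $\cN$, the convolution is commutative and
associative because $\mu_A*\mu_{A'}=\mu_{A+A'}$. By \eqref{eq_tail}, the sequence $\phi_{2j}*\psi_{2j}$ approximates
$\phi*\psi$ in the sense of \eqref{eq_approx}, so both laws pass to $\cB$. Applying $\F$, we obtain them for the product
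on $\cA$.

Finally, the $\mu_A$ with $A\subset B$ are uniformly Lipschitz on bodies in $B$. Thus
$|\phi(K)-\phi(L)|\leq C(j^r\delta+2^{-j})$ for all $j$, and (5) follows on taking $2^{-j}\approx\delta$.
\endproof

\section{The Fourier transform of a polytope}\label{sec_polytopes}

Let $n\geq2$ and let $P$ be a polytope of any dimension. Outside the origin, $\hat h_P$ is a homogeneous distribution of
degree $-n-1$. Let $u$ be its restriction to $S$. The next lemma says that $u$ is a measure up to logarithms.

\begin{Lemma}\label{lemma_log}
For $f\in C^\infty(S)$ and $0<\epsilon<\frac12$,
\[
|u(f)|\leq C\big(|\log\epsilon|^{n-1}\|f\|_\infty+\epsilon\|f\|_{C^{n+1}}\big).
\]
\end{Lemma}

\proof
The normal cone $N_e$ of an edge $e$ of $P$ has dimension $n-1$, and the gradient of $h_P$ jumps across it by the edge
vector. So the Laplacian of $h_P$ is the measure $\sum_e|e|\,\mathcal H^{n-1}|_{N_e}$.

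Choose $\zeta\in C_c^\infty(1,2)$ with integral $1$ and put $\tilde f(x):=\zeta(|x|)f(x/|x|)$. Then
\[
u(f)=\ip{|x|^2\hat h_P}{\tilde f}=-\sum_e|e|\int_{N_e}\hat{\tilde f}\,d\mathcal H^{n-1}.
\]
After dissecting the $N_e$ into simplicial cones, it remains to estimate
\[
\int_{\R_+^{n-1}}\hat{\tilde f}(t_1v_1+\dots+t_{n-1}v_{n-1})\,dt
\]
for fixed linearly independent vectors $v_i$. The integrand is bounded by $C\|f\|_{C^{n+1}}(1+|t|)^{-n-1}$. Therefore
inserting the factor $e^{-\epsilon\sum t_i}$ changes the integral by at most $C\epsilon\|f\|_{C^{n+1}}$. With this
factor, the integral equals
\[
\int_V\tilde f(x)\prod_{i=1}^{n-1}\frac1{\epsilon+i\ip{v_i}{x}}\,dx,
\]
where the $i$ in front of the scalar product is the imaginary unit. Taking the $\ip{v_i}{x}$ as the first $n-1$
coordinates, we bound this by $C|\log\epsilon|^{n-1}\|f\|_\infty$.
\endproof

\begin{Proposition}\label{prop_polytope}
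$\F\mu_{P,1}\in\cB(V)$.
\end{Proposition}

\proof
Put $\phi_j:=R_j\F\mu_{P,1}=\F\ell_{R_jh_P}$. By \eqref{eq_degree_one},
\[
\phi_j(L)=c\int_Sh_L\,R_ju=c\,u(R_jh_L).
\]
We use Lemma~\ref{lemma_log} with $\epsilon=2^{-j(n+2)}$ and the estimate
$\|R_jf\|_{C^{n+1}}\leq C2^{j(n+1)}\|f\|_\infty$.

First, $|u(R_jf)|\leq Cj^{n-1}\|f\|_\infty$ for all $f$, which means that $\|R_ju\|_{L^1}\leq Cj^{n-1}$. By
Lemma~\ref{lemma_nuclear}(3), $|\phi_j|\leq Cj^{n-1}$.

Second, if $L\subset B$, then $h_L$ is $1$-Lipschitz. Hence $f:=R_{j+1}h_L-R_jh_L$ satisfies
$\|f\|_\infty\leq C2^{-j}$ and $\|f\|_{C^{n+1}}\leq C2^{j(n+1)}$. It follows that
$\|\phi_{j+1}-\phi_j\|\leq Cj^{n-1}2^{-j}$. So $\phi_j$ converges in $\Val(V)$, necessarily to $\F\mu_{P,1}$, with error
$O(j^{n-1}2^{-j})$.
\endproof

\proof[Proof of Theorem \ref{thm_calculus}]
For $n\leq1$ all valuations are smooth, so let $n\geq2$. The valuation $\mu_{P,1}$ is nuclear, and by
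Proposition~\ref{prop_polytope} it lies in $\cA(V)$. Comparing coefficients in $\mu_{sP}*\mu_{tP}=\mu_{(s+t)P}$ shows
that $k!\,\mu_{P,k}$ is the $k$-th convolution power of $\mu_{P,1}$. Since $\cA(V)$ is a convolution algebra,
$\mu_P\in\cA(V)$. The identity $\mu_{-P}*\mu_{-Q}=\mu_{-(P+Q)}$ gives the multiplicativity of $M$. Everything else is
contained in Proposition~\ref{prop_calculus}.
\endproof

\begin{Remark}
The logarithms cannot be removed. If $P$ is a triangle in the plane, the proof of Lemma~\ref{lemma_log} shows that $u$
has principal value singularities. Thus $u$ is not a measure, and $\F\mu_{P,1}$ is not Lipschitz.
\end{Remark}

\section{Mixed volumes of degree at most two}\label{sec_low}

In this section we prove Theorem~\ref{thm_degrees}(1). The cases $k=0,n$ follow from $\F\vol=\chi$ and $\F\chi=\vol$.
For $k=n-1,n-2$ it suffices to show that $\F\mu_{K,k}(L)$ is uniformly continuous on pairs of smooth bodies
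$K,L\subset B$. Indeed, if smooth bodies $K_i$ converge to $K$, then $\F\mu_{K_i,k}$ is a Cauchy sequence in $\Val(V)$,
and its limit is $\F\mu_{K,k}$. Set
\[
\lambda(t):=\log(t-i0)=\log|t|-i\pi1_{t<0}.
\]

\subsection{Degree one}
We have $\int_0^\infty e^{-irt}dr=-i(t\lambda(t))''$. Computing the Fourier transform in \eqref{eq_fw} in polar
coordinates and using \eqref{eq_curvature}, we find $\sigma(\F\mu_{K,n-1})=cD^2f$, where
\[
f(x):=\int_S\ip{\xi}{x}\lambda(\ip{\xi}{x})\,dS_{n-1}(K,\xi).
\]
This function is $1$-homogeneous, since $S_{n-1}(K)$ has vanishing first moment. Therefore
\[
\F\mu_{K,n-1}(L)=c\int_S\int_S\ip{\xi}{x}\lambda(\ip{\xi}{x})\,dS_{n-1}(K,\xi)\,dS_{n-1}(L,x).
\]
The kernel is continuous and surface area measures are weakly continuous. This settles the case $k=n-1$.

\subsection{An integral formula in degree two}
Let $n\geq3$. We use two standard facts. First, cofactor matrices of Hessians are divergence free. So for a constant
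symmetric matrix $Q$, a smooth function $v$, a test function $f$ and a distribution $g$,
\begin{equation}\label{eq_parts}
\int f\,D^2g\cdot Q\cdot(D^2v)^{n-2}=\int g\,D^2f\cdot Q\cdot(D^2v)^{n-2}.
\end{equation}
Second, for constant symmetric matrices $Q_1,Q_2$, the measure $Q_1Q_2H_K^{n-2}dx$ on $V\setminus\{0\}$ extends weakly
continuously to all $K\in\K(V)$. This follows by polarization from the weak continuity of the Monge--Amp\`ere measure.
In particular, its mass on a compact set is bounded for $K\subset B$.

\begin{Lemma}\label{lemma_evaluation}
Let $\psi\in\Val_k^\infty(V)$ with $1\leq k\leq n-1$. Let $L$ be smooth, and let $v\in C^\infty(V)$ be equal to $h_L$
outside $B$. Then
\[
k!\,\psi(L)=\int_V\sigma(\psi)\,(D^2v)^k\,dx,
\]
and the integrand vanishes outside $B$.
\end{Lemma}

\proof
We may assume that $\psi=\mu_{K,n-k}$ with $K$ smooth. Outside $B$, both Hessians annihilate the radial vector, so the
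integrand vanishes. If $w\in C^\infty(V)$ equals the support function of a smooth body $A$ outside $B$, then
$\int\det D^2w=\vol(A)$ by Stokes' theorem. Take such a function $w$ for $A=K$, and put
$w_\epsilon(x):=\epsilon w(x/\epsilon)$ for $\epsilon<1$. Polarization gives
\[
\int_B(D^2w_\epsilon)^{n-k}(D^2v)^k=n!\,V(K[n-k],L[k]).
\]
Since $|D^2w_\epsilon|\leq C/|x|$ and $n-k<n$, we may let $\epsilon\to0$.
\endproof

Let $K$ be smooth and $\xi\in S$. Diagonalizing $H_K(\xi)$, one sees that
\[
\star H_K(\xi)^{n-2}=(\xi\otimes\xi)\cdot G_K(\xi),
\]
where $G_K(\xi)$ is $(n-2)!$ times the cofactor matrix of $H_K(\xi)|_{\xi^\perp}$, extended by zero. It is positive
semi-definite, and
\begin{equation}\label{eq_G}
\ip{G_K(\xi)b}{b}=(\xi\otimes\xi)(b\otimes b)H_K(\xi)^{n-2}\leq I\,(b\otimes b)H_K(\xi)^{n-2},\qquad b\in V.
\end{equation}
By the equality in \eqref{eq_G} and homogeneity, the matrix valued measure $G_K(\xi)d\xi$ on $S$ also extends weakly
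continuously to all $K$.

Let $\Omega:=\{1\leq|x|\leq2\}$. Fix a smooth function $\vartheta$ supported in $2B$ and equal to $1$ near $B$.

\begin{Proposition}\label{prop_formula}
For smooth $K,L$,
\begin{equation}\label{eq_formula}
\F\mu_{K,n-2}(L)=c\int_S\int_\Omega\lambda(\ip{\xi}{x})\,D^2\vartheta(x)\cdot G_K(\xi)\cdot H_L(x)^{n-2}\,dx\,d\xi.
\end{equation}
\end{Proposition}

\proof
The symbol of $\mu_{K,n-2}$ is homogeneous of degree $2-n$, and $\int_0^\infty re^{-irt}dr=\lambda''(t)$. Hence
\eqref{eq_fw} gives, as distributions on $V$,
\[
\sigma(\F\mu_{K,n-2})=c\int_SD_x^2\big[\lambda(\ip{\xi}{x})\big]\cdot G_K(\xi)\,d\xi.
\]
By Lemma~\ref{lemma_evaluation}, $\F\mu_{K,n-2}(L)$ is a constant times the pairing of this distribution with
$\vartheta\,(D^2v)^{n-2}$. Now apply \eqref{eq_parts} with $Q=G_K(\xi)$, and note that $v=h_L$ on the support of
$D^2\vartheta$.
\endproof

\subsection{Mass near the incidence set}
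The kernel in \eqref{eq_formula} is singular where $\xi\perp x$, and for non-smooth bodies both measures may be singular
too. We show that their product nevertheless puts little mass near this set. For a unit vector $b$, consider the
positive measure
\[
m_{L,b}:=I\,(b\otimes b)H_L^{n-2}dx\ \leq\ m_L:=I^2H_L^{n-2}dx\qquad\text{on }\Omega.
\]
The first step is an estimate of Chern--Levine--Nirenberg type.

\begin{Lemma}\label{lemma_slab}
For smooth $K,L\subset B$, unit vectors $b$ and $\eta>0$,
\[
m_{L,b}\{|\ip{b}{x}|<\eta\}\leq C\eta,\qquad \int_{\{\xi\in S:|\ip{b}{\xi}|<\eta\}}\ip{G_K(\xi)b}{b}\,d\xi\leq C\eta.
\]
\end{Lemma}

\proof
Choose a smooth convex function $q$ on $\R$ with $q''\geq1$ on $[-\eta,\eta]$ and $|q(t)|\leq2\eta|t|$. Fix a test
function $\zeta\geq0$ on $V\setminus\{0\}$ which equals $1$ on $\Omega$. By \eqref{eq_parts}, the first quantity is at
most
\[
\int\zeta\,D^2\big[q(\ip{b}{x})\big]\,I\,H_L^{n-2}=\int q(\ip{b}{x})\,D^2\zeta\,I\,H_L^{n-2}
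\leq C\eta\int_{\operatorname{spt}\zeta}I^2H_L^{n-2}\leq C\eta.
\]
By \eqref{eq_G} and homogeneity, the second quantity is at most $Cm_{K,b}\{|\ip{b}{x}|<2\eta\}$.
\endproof

\begin{Proposition}\label{prop_incidence}
For smooth $K,L\subset B$ and $0<\delta<1$,
\[
\iint_{\{(\xi,x)\in S\times\Omega:\,|\ip{\xi}{x}|<\delta\}}I\cdot G_K(\xi)\cdot H_L(x)^{n-2}\,dx\,d\xi\leq C\delta^{1/3}.
\]
\end{Proposition}

\proof
Write $G_K(\xi)=\sum_is_i(\xi)\,e_i(\xi)\otimes e_i(\xi)$ with a measurable orthonormal frame and $s_i\geq0$. The
integral becomes
\[
\int_S\sum_is_i(\xi)\,m_{L,e_i(\xi)}\{x:|\ip{\xi}{x}|<\delta\}\,d\xi.
\]
Let $\eta>0$. In the $i$-th term we split the set of $x$ according to the size of $\ip{e_i(\xi)}{x}$.

By the first estimate of Lemma~\ref{lemma_slab}, the points with $|\ip{e_i(\xi)}{x}|<\eta$ contribute at most
$C\eta\int_S\operatorname{tr}G_K\leq C\eta$. At the remaining points, $1\leq\eta^{-2}\ip{e_i(\xi)}{x}^2$. Using
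$m_{L,e_i}\leq m_L$, summing over $i$ and exchanging the integrations, we bound their contribution by
\[
\eta^{-2}\int_\Omega\int_{\{\xi:|\ip{\xi}{x}|<\delta\}}\ip{G_K(\xi)x}{x}\,d\xi\,dm_L(x).
\]
By the second estimate of Lemma~\ref{lemma_slab} with $b=x/|x|$, this is at most $C\delta\eta^{-2}$. Now take
$\eta=\delta^{1/3}$.
\endproof

\proof[Proof of Theorem \ref{thm_degrees}(1)]
It remains to treat $k=n-2\geq1$. For $\delta<\frac12$ let $\lambda_\delta$ be a continuous function which equals
$\lambda$ outside $(-\delta,\delta)$ and is bounded by $C|\log\delta|$ inside. If we replace $\lambda$ by
$\lambda_\delta$ in \eqref{eq_formula}, the result extends continuously to all pairs of convex bodies, by weak
continuity of the two measures. Hence it is uniformly continuous for $K,L\subset B$.

Since $-CI\leq D^2\vartheta\leq CI$, the error is bounded by the integral of $C|\log|\ip{\xi}{x}||$ against the measure
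in Proposition~\ref{prop_incidence}, over the set $|\ip{\xi}{x}|<\delta$. A dyadic decomposition bounds this by
$C\delta^{1/3}|\log\delta|$, uniformly in $K,L\subset B$. Thus \eqref{eq_formula} is uniformly continuous.
\endproof

\section{Discontinuity in the remaining degrees}\label{sec_counter}

Let $E=\R^4$ be the space of quaternions, $e\in E$ a unit vector, and $\theta$ the angle with $e$. For
$0<\beta<\frac\pi2$ consider the cap body
\[
K_\beta:=\conv\big(B\cup\{e/\cos\beta\}\big)\subset E,\qquad h_{K_\beta}=\max\{1,\cos\theta/\cos\beta\}\ \text{ on }S^3.
\]
Let $P_r$, $r<1$, be the Poisson operator on $S^3$, which multiplies spherical harmonics of degree $l$ by $r^l$. It is an
average of left multiplications by unit quaternions, with a probability density that concentrates at $1$ as $r\to1$.

\begin{Lemma}\label{lemma_caps}
Let $f$ be the even or the odd part of $h_{K_{\pi/4}}$. As $r\to1$, the functions
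$\beta\mapsto\F\ell_{P_rf}(K_\beta)$ do not converge uniformly on any neighborhood of $\frac\pi4$.
\end{Lemma}

\proof
The zonal harmonics $Y_m=\sin m\theta/\sin\theta$, $m\geq1$, have degree $m-1$ and equal $L^2$-norms. The function
$h_{K_\beta}\sin\theta$ is continuous and piecewise smooth on $[0,\pi]$ and vanishes at the endpoints. Its derivative
jumps by $\tan\beta\sin\beta$ at $\theta=\beta$. Integrating by parts, we obtain
\[
h_{K_\beta}=\sum_ma_m(\beta)Y_m,\qquad a_m(\beta)=-\frac2\pi\tan\beta\sin\beta\,\frac{\sin m\beta}{m^2}+O(m^{-3}),
\]
locally uniformly in $\beta$.

By Bochner's formula \cite[Chapter IV]{stein_weiss}, continued analytically in the degree of homogeneity, the map
$f\mapsto\hat f|_{S^3}$ multiplies harmonics of degree $l=m-1$ by
\[
c\,(-i)^l\,\frac{\Gamma(\frac{l+5}2)}{\Gamma(\frac{l-1}2)}=\frac c8\,(-i)^{m-1}m(m^2-4).
\]
Therefore \eqref{eq_degree_one} yields
\[
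\F\ell_{P_rf}(K_\beta)=c\tan\beta\sin\beta\sum_mr^{m-1}(-i)^{m-1}\frac{\sin(m\pi/4)\sin m\beta}{m}
+\sum_mr^{m-1}b_m(\beta),
\]
where the $b_m$ are continuous and $O(m^{-2})$. The sums run over odd $m$ if $f$ is even, and over even $m$ if $f$ is
odd. The second sum converges uniformly as $r\to1$.

For odd $m$ we have $(-i)^{m-1}\sin\frac{m\pi}4=\cos\frac{m\pi}4$, and for even $m$ we have
$(-i)^{m-1}\sin\frac{m\pi}4=-i\sin\frac{m\pi}4$. By Abel's theorem, for $\beta\neq\frac\pi4$ the first sum converges to
\[
\frac\pi8\Big(1+\sign\big(\beta-\tfrac\pi4\big)\Big),\qquad\text{respectively}\qquad
\frac i4\log\left|\frac{\sin(\beta-\frac\pi4)}{\sin(\beta+\frac\pi4)}\right|.
\]
Neither function extends continuously to $\beta=\frac\pi4$.
\endproof

\proof[Proof of Theorem \ref{thm_degrees}(2)]
Write $V=E\times\R^{k-1}\times\R^{n-k-3}$. With $f$ as in Lemma~\ref{lemma_caps}, let
\[
\phi:=\ell_f\boxtimes\chi\boxtimes\vol.
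\]
This valuation has degree $n-k$ and the parity of $f$. Each factor is a finite linear combination of valuations $\mu_A$.
Hence $\phi$ is a finite linear combination of valuations $\mu_{A,k}^\pm$ of that parity, and it suffices to show that
$\F\phi\notin\Val(V)$.

Suppose that $\F\phi\in\Val(V)$. Let $P_r$ act on valuations on $V$ through rotations of $E$. Then $P_r\F\phi\to\F\phi$
in norm. Since $\ell_{P_rf}$ is smooth, Theorem~\ref{thm_calculus} gives
\[
P_r\F\phi=\F(\ell_{P_rf}\boxtimes\chi\boxtimes\vol)=\F\ell_{P_rf}\boxtimes\vol\boxtimes\chi.
\]
The value of the right hand side on $K_\beta\times[0,1]^{k-1}\times\{0\}$ is $\F\ell_{P_rf}(K_\beta)$. So these values
converge uniformly for $\beta$ near $\frac\pi4$, contradicting Lemma~\ref{lemma_caps}.
\endproof

\begin{Remark}\label{rem_symmetric}
If $f$ is even, it is the support function of a symmetric body, so the bodies $A$ in this proof can be taken symmetric.
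By polynomiality, $\mu_{A,k}$ is a linear combination of the $\mu_{A+tB,k}$ with $t>0$. Hence for $1\leq k\leq n-3$
there is a symmetric body $K$ with non-empty interior such that $\F\mu_{K,k}\notin\Val(V)$.
\end{Remark}

\section{Invariant bivaluations and Holmes--Thompson volumes}\label{sec_bival}

\proof[Proof of Theorem \ref{thm_six}]
The map $K\mapsto\mu_K$ is a translation invariant valuation. By Theorem~\ref{thm_degrees}, the six functions are
therefore jointly continuous, translation invariant bivaluations. For smooth $K$, \eqref{eq_functorial} gives
$\F\mu_{gK}(L)=\F\mu_K(g^TL)$, so they are $\GL(V)$-invariant by continuity. They are non-zero because $\F$ is
injective, and linearly independent because they differ in degree or parity.

Conversely, let $\beta$ be a bivaluation as in the theorem. Then $L\mapsto\beta(\bullet,L)$ is a continuous map to
$\Val(V)$. By (V3),
\[
(T\psi)(L):=\ip{\beta(\bullet,L)}{(-1)^*\psi}
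\]
defines a continuous linear map $T:\Val^\infty(V)\to\Val(V)$, and $T\mu_K=\beta(K,\bullet)$ for smooth $K$. The
invariance of $\beta$ and (V1) imply that $Tg_*=(g^T)^*T$ for $g\in\GL(V)$. Since $g_*$ differs from the usual action
by a character, $T$ maps $\Val^\infty(V)$ continuously to itself. By \eqref{eq_functorial}, $\F^{-1}T$ commutes with all
$g_*$.

The scalar matrices act on the spaces $\Val_{n-k}^\pm$ by pairwise different characters, so $\F^{-1}T$ preserves each of
these spaces. By (V1) and Schur's lemma, it acts on each of them by a scalar $c_k^\pm$. Thus
\[
\beta(K,\bullet)=\sum_{k,\pm}c_k^\pm\,\F\mu_{K,k}^\pm
\]
for smooth $K$. Both sides depend continuously on $K$ as generalized valuations, so the identity holds for all $K$. In
particular, each summand belongs to $\Val(V)$. By Theorem~\ref{thm_degrees}(2), $c_k^\pm=0$ for $1\leq k\leq n-3$. There
are no odd valuations of degree $0$ or $n$, so six terms remain.
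\endproof

\proof[Proof of Corollary \ref{cor_ht}]
Let $\phi\in\Val_{n-k}^+(V)$ and $\psi\in\Val_k^+(V)$. Apply (F4) to $R_j\phi$ and use the injectivity of the Klain map
\cite{klain}. This shows that $\F\phi=\psi$ if and only if $\Kl_\psi(E)=\Kl_\phi(E^\perp)$ for all $E$.

For symmetric $K$ and $\phi=\mu_{K,k}$ we have $\Kl_\phi(E^\perp)=\vol_k(K|E)$. If the Holmes--Thompson $k$-volume
extends to an element of $\Val(V)$, then the even component of degree $k$ of this element is also an extension. Hence an
extension exists if and only if $\F\mu_{K,k}\in\Val(V)$. The corollary now follows from Theorems~\ref{thm_calculus} and
\ref{thm_degrees} and Remark~\ref{rem_symmetric}.
\endproof

\section{Compatibility of the partial operations}\label{sec_partial}

A valuation $\phi\in\Val^{-\infty}(V)$ is represented by a translation invariant current $T(\phi)$ on $V\times S$,
together with a constant multiple of the current $[[V]]$ \cite[Section 2]{bernig_faifman}. By translation invariance,
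every covector in the wave front of $T(\phi)$ vanishes on $V$. So this wave front is described by a compact set
\[
W(\phi)\subset\{(\xi,\eta)\in S\times S:\xi\perp\eta\}.
\]

Transversality of $\phi,\psi$ in the sense of \cite{bernig_faifman} means that
\begin{equation}\label{eq_trans_conv}
(\xi,\eta)\in W(\phi)\ \Longrightarrow\ (\xi,-\eta)\notin W(\psi).
\end{equation}
The product is defined under five conditions \cite[Theorem 8.3]{alesker_bernig}. Three of them involve the wave front of
the current on $V$, which is empty here. The fourth concerns covectors vanishing on the fibers $S$, which do not occur.
The fifth compares the wave fronts over antipodal points, and it reads
\begin{equation}\label{eq_trans_prod}
(\xi,\eta)\in W(\phi)\ \Longrightarrow\ (-\xi,\eta)\notin W(\psi).
\end{equation}
If two compact sets $\Gamma_1,\Gamma_2$ satisfy the respective condition, then the operation is jointly sequentially
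continuous, in H\"ormander's topology, on valuations with wave fronts in $\Gamma_1,\Gamma_2$; see
\cite[Theorem 8.3]{alesker_bernig} and \cite[Section 4]{bernig_faifman}.

\proof[Proof of Theorem \ref{thm_partial}]
The components of degree $0$ and $n$ of a generalized valuation are smooth. The other components correspond to different
bidegrees of $T(\phi)$. For each of them, the symbol is defined as a distribution on $V\setminus\{0\}$ which is
homogeneous of degree $-k>-n$, and so has a unique homogeneous extension to $V$. Formula \eqref{eq_fw} remains valid, by
approximation with $R_j\phi$.

Outside the origin, the symbols are obtained from $T(\phi)$ by pull-back along the radial projection. So their wave
fronts together form the cone over $W(\phi)$. For a homogeneous distribution $u$ and $\xi,\eta\neq0$, the pair
$(\xi,\eta)$ lies in the wave front of $u$ if and only if $(\eta,-\xi)$ lies in that of $\hat u$
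\cite[Theorem 8.1.8]{hormander}. Hence
\[
W(\F\phi)=\{(\eta,-\xi):(\xi,\eta)\in W(\phi)\}.
\]
Other sign conventions replace this set by its negative, which does not affect \eqref{eq_trans_conv}. It follows that
\eqref{eq_trans_prod} holds for $\phi,\psi$ if and only if \eqref{eq_trans_conv} holds for $\F\phi,\F\psi$.

Both conditions persist if the wave fronts are replaced by small compact neighborhoods. For any such neighborhood of
$W(\phi)$, the mollifications $R_j\phi$ converge to $\phi$ in the corresponding H\"ormander space. Therefore
$R_j\phi\cdot R_j\psi\to\phi\cdot\psi$ and $R_j\F\phi*R_j\F\psi\to\F\phi*\F\psi$ weakly. It remains to pass to the limit
in the identity
\[
\F(R_j\phi\cdot R_j\psi)=R_j\F\phi*R_j\F\psi.
\]
By Lemma~\ref{lemma_B}, product and convolution on $\cA(V)$ are limits of the same sequences, which proves the last
assertion.
\endproof

\end{document}
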